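# The Chari–Pressley theorem on $\mathfrak{sl}_2$ Weyl modules, by division of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chari and Pressley proved that the Weyl module $W(\pi)$ of the loop algebra of $\mathfrak{sl}_2$ has dimension $2^{\deg\pi}$ and is the classical limit of an irreducible quantum module. The hard part is the upper bound on the dimension. We prove it in three short steps. The relations in each weight space form an ideal of symmetric polynomials. Modulo this ideal, one polynomial divides another. A determinant therefore has a zero row. We then give direct proofs of the rest of the theorem and of its global and quantum versions.

## 1. The theorem and what is new

Let $L=\mathfrak{sl}_2\otimes\mathbb C[t^{\pm1}]$, with basis $e_k,f_k,h_k$ ($k\in\mathbb Z$), where $e_k=e\otimes t^k$ and so on. Fix
$$\pi(u)=\prod_{i=1}^m(1-a_iu),\qquad a_i\in\mathbb C^\times\ \text{(repetitions allowed)},$$
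and put $p_k=\sum_i a_i^k$. The *Weyl module* $W(\pi)$ is generated by a vector $w$ with relations
$$e_kw=0,\qquad h_kw=p_kw\quad(k\in\mathbb Z),\qquad f_0^{m+1}w=0.$$
Omitting the relations $h_kw=p_kw$ for $k\ne0$ defines the *global Weyl module* $W(m\omega)$. These are the modules of [CP]; we check this at the end of §4.

Let $V_q(\pi)$ be the irreducible module of highest weight $\pi$ over the quantum loop algebra $U_q$. Let $\overline{V_q(\pi)}$ be its classical limit, and let $V_q(a)$ be the two-dimensional module of highest weight $1-au$. The definitions are recalled in §3.

The main theorem of [CP], announced in its abstract, is the $\mathfrak{sl}_2$ case of the conjecture made there.

**Theorem A** ([CP, Theorem 5]). *We have*
$$\dim W(\pi)=2^m,\qquad W(\pi)\cong\overline{V_q(\pi)},\qquad V_q(\pi)\cong V_q(a_1)\otimes\cdots\otimes V_q(a_m).$$

We also prove its two companions. Let $B=\mathbb C[t_1^{\pm1},\dots,t_m^{\pm1}]^{\mathfrak S_m}$.

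**Theorem B** ([CP, Theorem 4]). *$W(m\omega)\cong S^m(\mathbb C^2[t^{\pm1}])$ as graded $L$-modules and as $B$-modules. Both are free of rank $2^m$ over $B$.*

**Theorem C** ([CP, Corollary 6.1]). *Every finite-dimensional $U_q$-module generated by a vector of highest weight $\pi$ is isomorphic to $V_q(\pi)$. In particular, this holds for the quantum Weyl module $W_q(\pi)$.*

### Earlier proofs

Chari and Pressley use Garland's identities [G] and a tensor factorization theorem to reduce to $\pi=(1-au)^m$. They then straighten monomials by nested inductions, using auxiliary ideals and a binomial determinant.

Feigin and Feigin [FF], and Chari and Venkatesh [CV], obtain the dimension by induction over a larger family of modules. Bianchi and Wilson [BW] use Gröbner–Shirshov bases. The dimension formula in higher rank is proved in [CL], [FoL] and [N].

The shortest earlier proof I know is that of Feigin and Loktev [FL, §2.1]. They prove the isomorphism in Theorem B by two triangularity arguments on PBW monomials, with two different partial orders. They then identify $W(\pi)$ with a fibre of the global module. The dimension $2^m$ follows from the freeness of polynomials over symmetric polynomials. Their isomorphism is more general, since it holds for every commutative coefficient algebra. Their argument does not address the quantum assertions.

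### What is new

The new contribution is the proof of $\dim W(\pi)\le2^m$ in §2. Directly from the defining relations, and for all $\pi$ at once, it produces a linear surjection
$$\textstyle\bigwedge\bigl(\mathbb C[t]/(P)\bigr)\longrightarrow W(\pi),\qquad P=\prod_i(t-a_i).$$
It needs no ordering or straightening of monomials, no induction on $m$, no auxiliary modules and no freeness theorem.

The weight spaces of the graded Weyl module are known to be cohomology rings of Grassmannians. This is ordinarily deduced from the theorem, as in [KM, Lemma 4.5]. The point here is that the ring structure is visible beforehand and proves the theorem. I have not found this argument in the literature.

Its ingredients have precedents. Symmetric polynomials describe the dual weight spaces in [FF]. Identity (1) below is a differential form of Garland's identity, and a graded version appears in [BW, §2]. Step 3 is the link between exterior powers and factorization of polynomials studied by Laksov and Thorup [LT].

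The irreducibility of the tensor product is due to [CP91] and is only quoted in [CP]. We prove it in §3, since it is part of Theorem A. Localizing at $q=1$ replaces the long argument with divided powers in [CP, §4].

No lemma of [CP] is used. Theorems A and B need only textbook algebra and the standard description of $U_q$ as a Hopf algebra. Theorem C also uses the classification by Drinfeld polynomials, stated in §5.

## 2. The upper bound

We allow a coefficient ring $R$, so that the same argument serves for Theorem B. For Theorem A, take $R=\mathbb C$.

Let $R$ be a commutative $\mathbb C$-algebra and let $M$ be an $R$-module with an $R$-linear action of $L$. Suppose $M$ is generated by a vector $w$, whose annihilator in $R$ is zero, such that
$$e_kw=0,\qquad h_kw=c_kw\quad(c_k\in R,\ c_0=m),\qquad f_0^{m+1}w=0.$$
Put
$$P(z)=z^m\exp\Bigl(-\sum_{k\ge1}\frac{c_k}{k}z^{-k}\Bigr).$$
When $c_k=p_k$, this is $\prod_i(z-a_i)$.

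Let $M_r$ be the $R$-span of the vectors $f_{k_1}\cdots f_{k_r}w$. It has weight $m-2r$, and $M=\bigoplus_rM_r$. The vector $w$ generates a finite-dimensional $\mathfrak{sl}_2$-module, and the adjoint action of $\mathfrak{sl}_2$ on $L$ is locally finite. So $M$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules. Its weights are therefore symmetric about $0$, and $M_r=0$ for $r>m$.

**Proposition 1.** *$P$ is a polynomial, and $M_r$ is a quotient of the $R$-module $\bigwedge^r_R\bigl(R[t^{\pm1}]/(P)\bigr)$.*

*Proof.* The assertion about $M_r$ is clear unless $1\le r\le m$. For such $r$, define an $R$-linear map
$$\varphi:R[x_1^{\pm1},\dots,x_r^{\pm1}]\to M_r,\qquad x_1^{k_1}\cdots x_r^{k_r}\mapsto f_{k_1}\cdots f_{k_r}w .$$
Let $S$ be the subring of symmetric Laurent polynomials. Since the $f_k$ commute, $\varphi(S)=M_r$. Put
$$I=S\cap\ker\varphi,\qquad Q(z)=\prod_{j=1}^r(z-x_j)\in S[z].$$

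**Step 1: $I$ is an ideal of $S$.** From $[h_k,f_l]=-2f_{k+l}$ we get
$$(h_k-c_k)\,\varphi(s)=-2\,\varphi\bigl((x_1^k+\dots+x_r^k)\,s\bigr).$$
So $I$ is stable under multiplication by the power sums of all degrees $k\in\mathbb Z$. These generate the $R$-algebra $S$.

**Step 2: $Q$ divides $P$ modulo $I$.** Let $f(z)=\sum_{k\ge0}f_kz^{-k-1}$ and $h(z)=\sum_{k\ge0}h_kz^{-k-1}$. Then
$$[e_0,f(z)]=h(z),\qquad [h(z),f(z)]=2f'(z),\qquad h(z)w=(P'/P)\,w .$$
Hence
$$e_0f(z)^{n+1}w=\sum_{j=0}^nf(z)^{n-j}h(z)f(z)^jw=(n+1)\Bigl(\frac{P'}{P}f(z)^n+\bigl(f(z)^n\bigr)'\Bigr)w .$$
In terms of $G_n(z)=P(z)f(z)^nw$, this says
$$e_0\,G_{n+1}=(n+1)\,G_n' .\tag{1}$$
Since $G_{m+1}=0$, repeated use of (1) shows that some derivative of $G_n$ vanishes. So every $G_n$ is a polynomial in $z$. In particular $P$ is a polynomial, because $G_0=Pw$.

Expanding in powers of $z^{-1}$, we have $G_r=\varphi(P/Q)$. So the coefficients of the negative powers of $z$ in $P/Q$ lie in $I$. Thus $Q$ divides $P$ in $(S/I)[z]$.

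**Step 3: a determinant.** The polynomial $Q$ is monic with invertible constant term. So every Laurent polynomial over $S$, or over $S/I$, has a unique remainder modulo $Q$ in the span of $1,t,\dots,t^{r-1}$.

Given $g_1,\dots,g_r\in R[t^{\pm1}]$, form the $r\times r$ matrix whose $i$th row lists the coefficients of the remainder of $g_i$. Let $[g_1,\dots,g_r]\in S$ be its determinant. This bracket is $R$-multilinear and alternating. Since $Q(x_j)=0$,
$$\det\bigl(g_i(x_j)\bigr)=[g_1,\dots,g_r]\cdot\delta,\qquad \delta=\det\bigl(x_j^{\,i-1}\bigr).\tag{2}$$
For $s\in S$, the product $s\delta$ is antisymmetric, so it is an $R$-linear combination of determinants $\det(x_j^{k_i})$. As $\delta$ is not a zero divisor, (2) shows that the brackets span $S$ over $R$.

If $P$ divides $g_i$, then the $i$th row is zero modulo $I$ by Step 2, so the bracket lies in $I$. Therefore
$$g_1\wedge\dots\wedge g_r\longmapsto\varphi\bigl([g_1,\dots,g_r]\bigr)$$
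is a well-defined surjection from $\bigwedge^r_R\bigl(R[t^{\pm1}]/(P)\bigr)$ onto $M_r$. ∎

Taking $R=\mathbb C$ gives
$$\dim W(\pi)\le\sum_r\binom mr=2^m.\tag{3}$$

## 3. The quantum module and the proof of Theorem A

### Definitions

Put $[k]=(q^k-q^{-k})/(q-q^{-1})$. The $\mathbb C(q)$-algebra $U_q$ has generators $X_k^\pm$ ($k\in\mathbb Z$) and commuting generators $K^{\pm1}$, $H_k$ ($k\ne0$). The relations are
$$KX_k^\pm K^{-1}=q^{\pm2}X_k^\pm,\qquad [H_k,X_l^\pm]=\pm\frac{[2k]}kX_{k+l}^\pm,\qquad [X_k^+,X_l^-]=\frac{\psi^+_{k+l}-\psi^-_{k+l}}{q-q^{-1}},$$
$$X^\pm_{k+1}X^\pm_l-q^{\pm2}X^\pm_kX^\pm_{l+1}=q^{\pm2}X^\pm_lX^\pm_{k+1}-X^\pm_{l+1}X^\pm_k,\tag{4}$$
where
$$\psi^\pm(u)=\sum_k\psi_k^\pm u^k=K^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{k\ge1}H_{\pm k}u^{\pm k}\Bigr).$$
In particular,
$$H_1=K^{-1}[X_0^+,X_1^-],\qquad H_{-1}=K[X_{-1}^+,X_0^-].\tag{5}$$
Commutators with $H_{\pm1}/[2]$ shift the index of $X_l^+$ and $X_l^-$ by $\pm1$, up to sign. So $K^{\pm1},X_0^\pm,X_1^-,X_{-1}^+$ generate $U_q$.

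Up to powers of $K$, these are the Drinfeld–Jimbo generators [B], [CP91]. The standard Hopf structure has $\Delta K=K\otimes K$ and
$$\begin{aligned}\Delta X_0^+&=X_0^+\otimes K+1\otimes X_0^+, &\quad \Delta X_0^-&=X_0^-\otimes1+K^{-1}\otimes X_0^-,\\ \Delta X_{-1}^+&=X_{-1}^+\otimes K^{-1}+1\otimes X_{-1}^+, &\quad \Delta X_1^-&=X_1^-\otimes1+K\otimes X_1^-.\end{aligned}\tag{6}$$

A vector $v\neq0$ has *highest weight $\pi$* if
$$X_k^+v=0,\qquad Kv=q^mv,\qquad H_kv=\frac{[k]}kp_kv .$$
The module $V_q(a)$ has basis $v_+,v_-$, with
$$Kv_\pm=q^{\pm1}v_\pm,\qquad X_k^\pm v_\pm=0,\qquad X_k^\pm v_\mp=(qa)^kv_\pm .$$
By (5), $H_1v_+=av_+$ and $H_1v_-=-q^2av_-$.

Let $M$ be a finite-dimensional module generated by a vector $v$ of highest weight $\pi$. Its *classical limit* is $\overline M=U_{\mathbf A}v/(q-1)U_{\mathbf A}v$. Here $U_{\mathbf A}$ is generated over $\mathbf A=\mathbb C[q^{\pm1}]$ by $K^{\pm1}$ and the divided powers $(X_k^\pm)^n/[n]!$. On $\overline M$, the element $K$ acts as $1$, and the relations of $U_q$ become those of $L$. The elements $X_k^+$, $X_k^-$, $H_k$ and $[X_0^+,X_0^-]$ act as $e_k$, $f_k$, $h_k$ and $h_0$.

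Let $\mathcal O$ be the localization of $\mathbf A$ at the prime $(q-1)$. Localizing does not change the quotient by $q-1$, and each $[n]!$ is a unit in $\mathcal O$. Hence
$$\overline M=U_{\mathcal O}v/(q-1)U_{\mathcal O}v,$$
where $U_{\mathcal O}$ is the $\mathcal O$-algebra generated by $K^{\pm1}$ and the $X_k^\pm$. Since $[2]$ is a unit, $U_{\mathcal O}$ is already generated by $K^{\pm1}$ and the four elements in (6).

**Lemma 2.** *If $U_{\mathcal O}v$ is finitely generated over $\mathcal O$, then $\overline M$ is a quotient of $W(\pi)$ of dimension $\dim_{\mathbb C(q)}M$.*

*Proof.* The ring $\mathcal O$ is a principal ideal domain, and $U_{\mathcal O}v$ is torsion-free and spans $M$. So it is free of rank $\dim M$. We have $(X_0^-)^{m+1}v=0$ because $M$ is finite-dimensional. Hence the image of $v$, which generates $\overline M$, satisfies the relations of $W(\pi)$. ∎

### The tensor product

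**Proposition 3** ([CP91]). *Let $a_1,\dots,a_m\in\mathbb C(q)^\times$ satisfy $a_i\ne q^2a_j$ for all $i,j$. Then $T=V_q(a_1)\otimes\dots\otimes V_q(a_m)$ is irreducible, and $v=v_+^{\otimes m}$ has highest weight $\prod_i(1-a_iu)$.*

*Proof.* Everything follows from one computation in weight $m-2$. This weight space has basis
$$\xi_j=q^{j-1}\,v_+^{\otimes(j-1)}\otimes v_-\otimes v_+^{\otimes(m-j)},\qquad1\le j\le m.$$
Formulas (5) and (6) give
$$\Delta H_1=H_1\otimes1+1\otimes H_1-(q^2-q^{-2})X_0^+\otimes X_1^- .$$
So $H_1v=p_1v$, and the operator $D=(p_1-H_1)/[2]$ satisfies $DX_k^-v=X_{k+1}^-v$. With $b_j=qa_j$, the coproduct formulas give
$$X_1^-v=\sum_jb_j\xi_j,\qquad X_0^+\xi_j=q^{m-1}v,\qquad D\xi_i=b_i\xi_i+(1-q^{-2})\sum_{j>i}b_j\xi_j .$$

Consider the rational function
$$Y(u)=u(1-uD)^{-1}X_1^-v=\sum_jy_j(u)\xi_j .$$
Its expansions at $0$ and $\infty$ are $\sum_{k\ge1}u^kX_k^-v$ and $-\sum_{k\le0}u^kX_k^-v$. Put $s_j=1+(1-q^{-2})\sum_{i\le j}y_i$. The equation $(1-uD)Y=uX_1^-v$ reads
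$$y_j=\frac{b_ju}{1-b_ju}\,s_{j-1},\qquad\text{whence}\qquad s_j=\prod_{i\le j}\frac{1-q^{-1}a_iu}{1-qa_iu}.\tag{7}$$

*Highest weight.* Clearly $X_k^+v=0$ and $Kv=q^mv$. By the relation for $[X_0^+,X_k^-]$, the series $\psi^\pm(u)v$ are the expansions at $0$ and $\infty$ of
$$Kv+(q-q^{-1})X_0^+Y(u)=q^ms_m(u)\,v .$$
Taking logarithms gives $H_kv=\frac{[k]}kp_kv$ for all $k\neq0$.

*The vector $v$ generates $T$.* By (7) and the hypothesis, $y_j$ has a pole at $u=1/b_j$ of higher order than any $y_i$ with $i<j$. So the $y_j$ are linearly independent. Hence the coefficients $X_k^-v$ of $Y$ span the weight space, and $\xi_m\in U_qv$.

Write $T=T'\otimes V_q(a_m)$. By (6), the set
$$\{x\in T': x\otimes V_q(a_m)\subset U_qv\}$$
is a submodule of $T'$. It contains $v_+^{\otimes(m-1)}$, since $v,\xi_m\in U_qv$. By induction on $m$, it is all of $T'$. So $U_qv=T$.

*Irreducibility.* The antipode sends $X_0^+,\,X_0^-,\,X_{-1}^+,\,X_1^-$ to
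$$-X_0^+K^{-1},\quad-KX_0^-,\quad-X_{-1}^+K,\quad-K^{-1}X_1^-.$$
This gives $V_q(a)^*\cong V_q(q^2a)$. So $T^*\cong V_q(q^2a_m)\otimes\dots\otimes V_q(q^2a_1)$ is also generated by its vector of weight $m$.

A proper submodule $J\subset T$ does not contain $v$. Thus the weight $m$ does not occur in $J$, and by symmetry neither does $-m$. The generator of $T^*$ therefore lies in the submodule $J^\perp$, so $J=0$. ∎

### Proof of Theorem A

The $a_i$ are complex numbers, so Proposition 3 applies and $V_q(\pi)\cong T$. By (6), the generators of $U_{\mathcal O}$ preserve the $\mathcal O$-span of the vectors $v_\pm\otimes\dots\otimes v_\pm$. So $U_{\mathcal O}v$ is finitely generated. By Lemma 2, $\overline{V_q(\pi)}$ is a quotient of $W(\pi)$ of dimension $2^m$. By (3), the quotient map is an isomorphism. ∎

*Remark.* The surjection in Proposition 1 is therefore bijective for $W(\pi)$. The monomial basis of [CP] also follows. By (2), the brackets $[t^{k_1},\dots,t^{k_r}]$ with $0\le k_i<m$ are polynomials of degree at most $m-r$ in each variable. So the $2^m$ vectors
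$$f_{l_1}\cdots f_{l_r}w,\qquad 0\le r\le m,\quad 0\le l_1\le\dots\le l_r\le m-r,$$
span $W(\pi)$ and hence form a basis.

## 4. Proof of Theorem B

Let $\mathcal H=\mathbb C[h_k:k\in\mathbb Z]$. For $y\in\mathcal H$, the vector $yw\in W(m\omega)$ has weight $m$ and is killed by all $e_k$. It is also killed by $f_0^{m+1}$, by the symmetry of weights as in §2. So $(xw)\cdot y=xyw$ defines an action of $R=\mathcal H/\operatorname{Ann}(w)$ that commutes with $L$. Proposition 1 applies, with $c_k$ the class of $h_k$.

**The ring $R$.** For $r=1$, Proposition 1 gives $(f\otimes t^kP(t))w=0$ for all $k\in\mathbb Z$. Applying $e_0$ gives
$$P(z)\sum_{k\in\mathbb Z}c_kz^{-k-1}=0.$$
The terms with $k\ge0$ contribute $P'$. So $P'=-P\sum_{k\ge1}c_{-k}z^{k-1}$, and
$$P(z)=P(0)\exp\Bigl(-\sum_{k\ge1}\frac{c_{-k}}kz^k\Bigr).\tag{8}$$
Since $P$ is monic, $P(0)$ is a unit. This has two consequences:

- $R[t^{\pm1}]/(P)$ is free of rank $m$. By Proposition 1, $W(m\omega)$ is spanned over $R$ by $2^m$ vectors $w_\nu$.
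- By (8) and the definition of $P$, the algebra $R$ is generated by the coefficients of $P$ and by $P(0)^{-1}$.

Write
$$\mathcal S=S^m(\mathbb C^2[t^{\pm1}])=\bigl((\mathbb C^2)^{\otimes m}\otimes\mathbb C[t_1^{\pm1},\dots,t_m^{\pm1}]\bigr)^{\mathfrak S_m}.$$
The vector $v=v_+^{\otimes m}$ satisfies the relations of $W(m\omega)$, and $h_kv=(\sum_it_i^k)v$. We obtain a graded $L$-map $\theta:W(m\omega)\to\mathcal S$ and a compatible ring map $R\to B$ that sends $P$ to $\prod_i(z-t_i)$.

The elementary symmetric functions are algebraically independent, and together with $(t_1\cdots t_m)^{-1}$ they generate $B$. So $R\to B$ is an isomorphism. This is the identification by which $B$ acts on $W(m\omega)$.

**$\theta$ is surjective.** The space $\mathcal S$ is spanned by the vectors
$$(Zv_+)^{\otimes m}=Z_1\cdots Z_m\,v,\qquad Z\in\mathfrak{gl}_2[t^{\pm1}],$$
where $Z_i$ is $Z$ acting on the $i$th factor. By Newton's identities, $Z_1\cdots Z_m$ is a polynomial in the operators $\sum_iZ_i^k$. Splitting the matrix $Z^k$ into traceless and scalar parts writes each such operator as an element of $L$ plus an element of $B$. Both preserve the image of $\theta$.

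**$\theta$ is injective.** Let $a\in(\mathbb C^\times)^m$ have distinct coordinates. Evaluation at $a$ maps $\mathcal S$ onto $(\mathbb C^2)^{\otimes m}$. Indeed, to obtain $\xi$, sum the $\mathfrak S_m$-translates of $\xi\otimes g$, where the polynomial $g$ is $1$ at $a$ and $0$ on the rest of its orbit.

So the values at $a$ of the $2^m$ vectors $\theta(w_\nu)$ form a basis. If $\sum_\nu\beta_\nu\theta(w_\nu)=0$ with $\beta_\nu\in B$, then each $\beta_\nu$ vanishes at all such $a$ and is therefore zero. Hence $\theta$ is injective and the $w_\nu$ form a $B$-basis. ∎

*Agreement with the definitions in [CP].* There, $W(m\omega)$ is presented by a longer list of relations, which includes ours. In our notation, the additional relations say that every $G_n$ is a polynomial, that $(f\otimes t^kP)w=0$, and that (8) holds. We have derived all of these, so the two modules coincide. In both treatments, $W(\pi)$ is the quotient obtained by imposing $h_kw=p_kw$.

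## 5. Proof of Theorem C

We use the following part of the classification in [CP91, Theorem 3.4]. It is stated there over $\mathbb C$ with $q$ not a root of unity. It applies over the algebraic closure of $\mathbb C(q)$, which is isomorphic to $\mathbb C$ as a field.

> Let $y\ne0$ lie in a finite-dimensional module on which $K$ is diagonalizable with eigenvalues in $q^{\mathbb Z}$. Suppose $y$ is killed by all $X_k^+$ and is an eigenvector of $K$ and all $H_k$. Then there are nonzero scalars $d_1,\dots,d_n$ such that $H_ky=\frac{[k]}k\bigl(\sum_id_i^k\bigr)y$ for all $k\ne0$.

Let $M=U_qv$ be as in Theorem C. Its irreducible quotient is $T$; let $J$ be the kernel of $M\to T$. Let $N_r$ be the $\mathcal O$-span of the vectors $X^-_{k_1}\cdots X^-_{k_r}v$. The relations give $U_{\mathcal O}v=\sum_{r\le m}N_r$.

It suffices to show that each $N_r$ is finitely generated. Then Lemma 2 and (3) give $\dim M\le2^m$, so $J=0$.

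**The case $r=1$.** The space of weight $m-2$ in $M$ is spanned by the $X_l^-v$, and $D=(p_1-H_1)/[2]$ shifts $l$ by one. So $D$ is invertible on this space, and $H_k$ acts on it by
$$\frac{[k]}k\bigl(p_k-(q^k+q^{-k})D^k\bigr).$$
Suppose $J$ meets this space. After extending scalars, choose an eigenvector $y$ of $D$ in the intersection, with eigenvalue $\lambda\ne0$. The weight $m$ does not occur in $J$, so all $X_k^+$ kill $y$. The quoted result gives
$$\sum_ia_i^k=(q\lambda)^k+(q^{-1}\lambda)^k+\sum_id_i^k\qquad(k\ge1).$$
Thus both $q\lambda$ and $q^{-1}\lambda$ occur among the $a_i$. This is impossible, since $q^2\notin\mathbb C$. So $N_1$ embeds in the finitely generated $\mathcal O$-module $U_{\mathcal O}v_+^{\otimes m}\subset T$.

**The case $r\ge2$.** By induction, $N_{r-1}$ is finitely generated. So $N_{r-1}=\sum_{|l|\le n}X_l^-N_{r-2}$ for some $n$. Put
$$N'=\sum_{|l|\le n+1}X_l^-N_{r-1}.$$
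For $x\in N_{r-2}$ and $-n-1\le l\le n$, relation (4) gives
$$X^-_{k+1}X^-_lx\equiv q^{-2}X^-_kX^-_{l+1}x\pmod{N'}.$$
Hence $X_{k+1}^-N_{r-1}+N'=X_k^-N_{r-1}+N'$ for every $k$. For $k=0$ the right side is $N'$. So $N_r=N'$, which is finitely generated. ∎

## References

[B] J. Beck, *Braid group action and quantum affine algebras*, Comm. Math. Phys. 165 (1994).

[BW] A. Bianchi and E. Wilson, *Bases for local Weyl modules for the hyper and truncated current $\mathfrak{sl}_2$-algebras*, arXiv:1706.00145.

[CL] V. Chari and S. Loktev, *Weyl, fusion and Demazure modules for the current algebra of $\mathfrak{sl}_{r+1}$*, arXiv:math/0502165.

[CP91] V. Chari and A. Pressley, *Quantum affine algebras*, Comm. Math. Phys. 142 (1991), 261–283.

[CP] V. Chari and A. Pressley, *Weyl modules for classical and quantum affine algebras*, Represent. Theory 5 (2001), 191–223. Numbering follows arXiv:math/0004174.

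[CV] V. Chari and R. Venkatesh, *Demazure modules, fusion products and $Q$-systems*, arXiv:1305.2523.

[FF] B. Feigin and E. Feigin, *$Q$-characters of the tensor products in $\mathfrak{sl}_2$-case*, arXiv:math/0201111.

[FL] B. Feigin and S. Loktev, *Multi-dimensional Weyl modules and symmetric functions*, arXiv:math/0212001.

[FoL] G. Fourier and P. Littelmann, *Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions*, Adv. Math. 211 (2007).

[G] H. Garland, *The arithmetic theory of loop algebras*, J. Algebra 53 (1978).

[KM] A. Khoroshkin and I. Makedonskyi, *Generalized parabolic Demazure modules and the $N!/2$-conjecture for two-row diagrams*, arXiv:2611.02749.

[LT] D. Laksov and A. Thorup, *A determinantal formula for the exterior powers of the polynomial ring*, Indiana Univ. Math. J. 56 (2007), 825–845.

[N] K. Naoi, *Weyl modules, Demazure modules and finite crystals for non-simply laced type*, Adv. Math. 229 (2012).
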